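\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Positivity of Functional Half-Space Depth: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kuelbs and Zinn that identifies the points of positive half-space depth in infinite dimensions. One first moment condition covers both of their sets of hypotheses, and symmetry is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Tukey's half-space depth measures how central a point is by the least probability of a half-space containing it. In infinite dimensions there are so many half-spaces that the depth often vanishes almost everywhere, as was shown in \cite{DGC} and \cite{CC}. Kuelbs and Zinn \cite{KZ} determined where it does not vanish. Their main result, Theorem 2 of \cite{KZ}, concerns data with independent symmetric coordinates. Under either of two sets of hypotheses, it says that a point has positive depth exactly when its standardized coordinates are square summable.

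Necessity comes from Chebyshev's inequality, so the substance of the theorem is sufficiency. In \cite{KZ} each set of hypotheses has its own proof. The first combines a fourth moment computation with the Paley--Zygmund inequality. The second shows that admissible translates have positive depth, and then finds such translates from finite Fisher information by means of the theorems of Kakutani \cite{Kak} and Shepp \cite{She}.

Our purpose is to replace these two arguments by a single elementary one. Both sets of hypotheses imply that the standardized coordinates are bounded away from zero in $L^1$, and this alone gives the lower bound for tail probabilities that is needed. The bound is Lemma \ref{lem:tail}, whose proof consists of integrating against one explicit bounded weight and applying the Cauchy--Schwarz inequality. No fourth moments, densities, symmetry or equivalence of product measures enter. The resulting criterion is Theorem \ref{thm:main} of section \ref{sec:main}, and the theorem of Kuelbs and Zinn is Corollary \ref{cor:KZ}. For completeness, Theorems \ref{thm:zero} and \ref{thm:emp} include the other two theorems of \cite{KZ}, proved in essentially the original way. Section \ref{sec:ex} contains examples and shows that the first moment condition cannot be weakened.

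Several ingredients are borrowed. The separation of finitely many coordinates from the rest is from \cite{KZ}, as is the idea, used there for Rademacher variables, of treating these coordinates one at a time. The first moment condition goes back to Marcinkiewicz and Zygmund \cite{MZ}. The weight is built from the complex Riesz product of Salem and Zygmund \cite{SZ}, which is also the basis of a well-known proof of Khintchine's inequality in $L^1$, and the last step of the lemma follows the pattern of the Paley--Zygmund argument. Estimates like Lemma \ref{lem:tail} are themselves known. For example, Gu\'edon, Litvak and Tatarko \cite[Section 4.1]{GLT} obtain them for symmetric variables from Rogozin's concentration inequality. What we add is the direct one-sided derivation, and the observation that it yields the whole depth criterion. None of the results just cited is used in the proofs.

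\section{Half-space depth for independent coordinates}\label{sec:main}

Let $X$ be a random vector with law $\mu$ in a real separable F-space $B$, and let $t_1,t_2,\ldots$ be real Borel functions on $B$, not necessarily linear. We assume throughout that $t_k(X)$ has mean zero and variance $\sigma_k^2\in(0,\infty)$. Unless stated otherwise, $\T$ is the set of finite linear combinations of the $t_k$. The half-space depth of $a\in B$ is
\[
HD_{\T}(a,\mu)=\inf_{t\in\T}P(t(X)\ge t(a)).
\]
Put $\xi_k=t_k(X)/\sigma_k$ and $b_k=t_k(a)/\sigma_k$. If $\ell_0$ is the space of finitely supported real sequences, then
\begin{equation}\label{eq:depth}
HD_{\T}(a,\mu)=\inf_{\alpha\in\ell_0}P\Big(\sum_{k\ge1}\alpha_k(\xi_k-b_k)\ge0\Big).
\end{equation}
The one dimensional depth of the $k$-th coordinate of $a$ is
\[
p_k=\min\{P(\xi_k\ge b_k),\,P(\xi_k\le b_k)\}.
\]
We write $x^+=\max\{x,0\}$, and $I(A)$ for the indicator of an event $A$. Since $\xi_k$ is centered, $\E\xi_k^+=\E(-\xi_k)^+=\frac12\E|\xi_k|$.

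We state the results first and prove them at the end of the section. The first records two ways in which the depth can vanish. The assertion about the series is Theorem 1 of \cite{KZ}.

\begin{thm}\label{thm:zero}
Assume the $\xi_k$ are uncorrelated. Then $HD_{\T}(a,\mu)\le p_k$ for all $k$, and $HD_{\T}(a,\mu)=0$ whenever $\sum_k b_k^2=\infty$. In particular, if $\sum_k\xi_k^2=\infty$ almost surely, the depth is zero $\mu$-almost everywhere.
\end{thm}

The next theorem gives the converse.

\begin{thm}\label{thm:main}
Assume the $\xi_k$ are independent and
\begin{equation}\label{eq:m}
m:=\inf_{k\ge1}\E\xi_k^+>0 .
\end{equation}
Then $HD_{\T}(a,\mu)>0$ if and only if $\sum_k b_k^2<\infty$ and $p_k>0$ for all $k$. Moreover, if $d\ge1$ and $\sum_{k>d}b_k^2\le m^2/16$, then
\begin{equation}\label{eq:bound}
HD_{\T}(a,\mu)\ge\frac{m^2}{64}\,p_1\cdots p_d .
\end{equation}
\end{thm}

The hypotheses used in \cite{KZ} are the following.

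\medskip
\noindent{\bf Assumptions.}
(A-I) For each $d\ge1$, the point $(t_1(a),\ldots,t_d(a))$ has positive Tukey depth in $\R^d$ with respect to the law of $(t_1(X),\ldots,t_d(X))$.

\smallskip
\noindent(A-II) There is $c<\infty$ with $\E\, t_k^4(X)\le c\,\sigma_k^4$ for all $k$.

\smallskip
\noindent(A-III) There are $\lambda_k\in(0,\infty)$ for which the variables $t_k(X)/\lambda_k$ are i.i.d. Their density $\phi$ is almost everywhere positive and locally absolutely continuous, and both $\int(\phi')^2/\phi\,dx$ and $\int x^2\phi\,dx$ are finite.

\begin{cor}\label{cor:KZ}
Let the $t_k(X)$ be independent and let $a\in B$. If (A-I) and (A-II) hold, or if (A-III) holds, then
\[
HD_{\T}(a,\mu)>0\quad\text{if and only if}\quad\sum_{k\ge1}\frac{t_k^2(a)}{\sigma_k^2}<\infty .
\]
\end{cor}

\begin{rem}
Theorem 2 of \cite{KZ} is the case of Corollary \ref{cor:KZ} in which the $t_k(X)$ are symmetric. The smoothness of $\phi$ and the finiteness of its Fisher information play no part in our proof.
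\end{rem}

Finally, let $X_1,X_2,\ldots$ be independent copies of $X$, and let $\mu_n=\frac1n\sum_{j\le n}\delta_{X_j}$. The empirical depth is
\[
HD_{\T}(a,\mu_n)=\inf_{t\in\T}\frac1n\sum_{j=1}^nI(t(X_j)\ge t(a)).
\]

\begin{thm}\label{thm:emp}
Assume the $\xi_k$ are independent, and fix $a\in B$. Then almost surely $HD_{\T}(a,\mu_n)=0$ for all $n$, in each of the following cases.
\begin{itemize}
\item[(i)] $\T$ is any class containing the $t_k$, and $\limsup_kP(\xi_k<b_k)>0$.
\item[(ii)] $\T$ is the linear span of the $t_k$, and \eqref{eq:m} holds.
\end{itemize}
\end{thm}

\begin{rem}
The hypotheses of Theorem 3 of \cite{KZ}, applied with $c_k=t_k(a)$, imply (i). By (ii), in the setting of Theorem \ref{thm:main} the empirical depth is consistent precisely at the points of depth zero. This contains Corollary 1 of \cite{KZ}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:zero}}
Taking $\alpha$ in \eqref{eq:depth} to be plus or minus the $k$-th unit vector gives $HD_{\T}(a,\mu)\le p_k$. If $s_n=\sum_{k\le n}b_k^2>0$, then $\sum_{k\le n}b_k\xi_k$ has second moment $s_n$, and Chebyshev's inequality gives
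\[
HD_{\T}(a,\mu)\le P\Big(\sum_{k\le n}b_k\xi_k\ge s_n\Big)\le\frac1{s_n}.
\]
Now let $n\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We need one lemma.

\begin{lem}\label{lem:tail}
Let $\{\xi_k\}$ be finitely many independent random variables with mean zero, variance one and $\E\xi_k^+\ge m>0$. If $\sum_k\alpha_k^2=1$ and $S=\sum_k\alpha_k\xi_k$, then
\[
P(S\ge m/4)\ge m^2/64 .
\]
\end{lem}

\begin{proof}
Let $\eta_k=I(\xi_k>0)-P(\xi_k>0)$, so that $|\eta_k|\le1$, $\E\eta_k=0$ and $\E(\xi_k\eta_k)=\E\xi_k^+$. With $i=\sqrt{-1}$, set
\[
R=\prod_k(1+i\alpha_k\eta_k),\qquad W=2+\operatorname{Im}R .
\]
Then $|R|^2\le\prod_k(1+\alpha_k^2)\le e<4$. By independence, $\E R=1$ and
$\E(\xi_kR)=\E[\xi_k(1+i\alpha_k\eta_k)]=i\alpha_k\E\xi_k^+$. Therefore
\[
0\le W\le4,\qquad \E W=2,\qquad \E(SW)=\sum_k\alpha_k^2\,\E\xi_k^+\ge m .
\]
Let $A=\{S\ge m/4\}$. We have $SW\le mW/4$ off $A$, and $SW\le4S$ on $A$. Since $\E S^2=1$, the Cauchy--Schwarz inequality gives
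\[
m\le\E(SW)\le\frac m4\,\E W+4\,\E(S\,I(A))\le\frac m2+4\sqrt{P(A)},
\]
and so $P(A)\ge m^2/64$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Necessity is Theorem \ref{thm:zero}. If $\sum_kb_k^2<\infty$, then $\sum_{k>d}b_k^2\le m^2/16$ for some $d$, so it remains to prove \eqref{eq:bound}. Fix $\alpha\in\ell_0$, let $r=(\sum_{k>d}\alpha_k^2)^{1/2}$, and consider the $d+1$ independent events
\[
E_k=\{\alpha_k(\xi_k-b_k)\ge0\},\quad 1\le k\le d,\qquad
F=\Big\{\sum_{k>d}\alpha_k\xi_k\ge\frac{rm}4\Big\}.
\]
By the Cauchy--Schwarz inequality $\sum_{k>d}\alpha_kb_k\le rm/4$, so on their intersection $\sum_k\alpha_k(\xi_k-b_k)\ge0$. Clearly $P(E_k)\ge p_k$. If $r>0$, then Lemma \ref{lem:tail} with coefficients $\alpha_k/r$, $k>d$, gives $P(F)\ge m^2/64$. If $r=0$, then $P(F)=1\ge m^2/64$. Multiplying these bounds and using \eqref{eq:depth}, we obtain \eqref{eq:bound}. \qed

\medskip
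\noindent{\bf Proof of Corollary \ref{cor:KZ}.}
By Theorem \ref{thm:main}, we only have to check that $m>0$ and that every $p_k$ is positive. Applying (A-I) to the functionals $x\mapsto\pm x_k$ on $\R^k$ gives $p_k>0$. Under (A-II), H\"older's inequality gives
\[
1=\E\xi_k^2\le(\E|\xi_k|)^{2/3}(\E\xi_k^4)^{1/3}\le(2\,\E\xi_k^+)^{2/3}c^{1/3},
\]
so $m\ge1/(2\sqrt c)$. Under (A-III) the $\xi_k$ are identically distributed, so $m=\E\xi_1^+>0$, and their density is positive almost everywhere, so $p_k>0$. \qed

\subsection{Proof of Theorem \ref{thm:emp}}
In case (i), fix $n$. The events
\[
\{t_k(X_j)<t_k(a)\text{ for all }j\le n\},\qquad k\ge1,
\]
are independent, and their probabilities $P(\xi_k<b_k)^n$ have infinite sum. By the Borel--Cantelli lemma one of them occurs almost surely, and then $HD_{\T}(a,\mu_n)=0$. A countable intersection over $n$ finishes this case.

In case (ii), replacing $t_k$ by $-t_k$ changes neither $\T$ nor $m$, so we may assume that all $b_k\ge0$. Then $m\le\E(-\xi_k)^+\le P(\xi_k<0)^{1/2}$ shows that $P(\xi_k<b_k)\ge m^2$, and (i) applies. \qed

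\section{Examples and sharpness of the hypothesis}\label{sec:ex}

Nothing in this section is needed for the proofs above.

\subsection{Identically distributed coordinates}
If the $\xi_k$ are i.i.d., then \eqref{eq:m} is automatic, so Theorem \ref{thm:main} describes the set of positive depth for every centered law with finite positive variance.

For Rademacher variables, $p_k>0$ means $|b_k|\le1$. Hence the depth is positive exactly when $\sum_kb_k^2<\infty$ and $\sup_k|b_k|\le1$, which is the criterion in Proposition 3 of \cite{KZ}. For an example without symmetry, let the $\xi_k+1$ be standard exponential variables. Then the depth is positive exactly when $\sum_kb_k^2<\infty$ and $b_k>-1$ for all $k$.

\subsection{The first moment condition}
For independent coordinates, (A-I) is equivalent to the positivity of all the $p_k$. One implication was noted in the proof of Corollary \ref{cor:KZ}. For the other, the events $E_1,\ldots,E_d$ show that the depth in $\R^d$ is at least $p_1\cdots p_d$. Thus the next proposition shows that on sequence space \eqref{eq:m} is the weakest condition that can take the place of (A-II).

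\begin{prop}
Let $B=\R^\infty$, let the $t_k$ be the coordinate maps, and assume the $\xi_k$ are independent with $\inf_k\E\xi_k^+=0$. Then there is $a\in B$ such that $\sum_kb_k^2<\infty$ and $p_k>0$ for all $k$, but $HD_{\T}(a,\mu)=0$.
\end{prop}

\begin{proof}
Since $\E\xi_k^2=1$, we have $P(|\xi_k|\ge1)>0$. Changing the signs of some coordinates, we may assume that $P(\xi_k\ge1)>0$ for all $k$. Choose $k_1<k_2<\cdots$ with $\E\xi_{k_j}^+\le4^{-j}$, and define $a$ by $b_{k_j}=2^{-j}$ and $b_k=0$ for all other $k$. Then $\sum_kb_k^2<\infty$, and
\[
p_k\ge\min\{P(\xi_k\ge1),P(\xi_k\le0)\}>0 .
\]
On the other hand, Theorem \ref{thm:zero} and Markov's inequality give, for every $j$,
\[
HD_{\T}(a,\mu)\le P(\xi_{k_j}\ge2^{-j})\le2^{j}\,\E\xi_{k_j}^+\le2^{-j}. \qedhere
\]
\end{proof}

\end{document}
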